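\documentclass[10pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Om}{\tilde{\Omega}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\bi}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Short proofs for the computer-friendly generators of the monster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Conway's representation of degree 196884 the monster is generated by a group
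$G_{x0}$ of structure $2_+^{1+24}.\Co_1$ and a triality element $\tau$. Seysen made
this construction effective by exhibiting an element $\xi$ of $G_{x0}$, outside the
monomial subgroup, whose matrix is built from small Hadamard blocks.

We give a short proof of his theorem, for the same element and with all signs. The
main step is the observation that twelve vectors of the Leech lattice have odd Gram
determinant. This shows at once that $\xi$ preserves the lattice and that its
operations in dimensions 24 and 4096 are compatible.

We also give a short proof that $\tau$ preserves the Griess algebra. Here a single
axis disposes of most of the usual cases.
\end{abstract}

\noindent{\bf Key Words:} Monster group, Leech lattice, Hadamard matrix, Griess algebra

\smallskip
\noindent MSC2020: 20D08, 20C34, 11H56

\section{Introduction}

We write $\M$ for the monster, the sporadic simple group whose existence was proved by
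Griess~\cite{Griess}. Conway~\cite{Conway} obtained $\M$ from two groups, $G_{x0}$ of
structure $2_+^{1+24}.\Co_1$ and $N_0$ of structure $2^{2+11+22}.(M_{24}\times S_3)$,
acting on one space of dimension 196884. Their intersection $N_{x0}$ acts monomially,
and $N_0$ is generated by $N_{x0}$ and an explicit triality element $\tau$. To compute
in $\M$ one also needs the matrix of some element of $G_{x0}\setminus N_{x0}$. Holmes
and Wilson~\cite{HW} built generators by computer in characteristic~3.

The main theorem of Seysen~\cite[Section~9]{Seysen} supplies such an element $\xi$ in
closed form over $\Z[\frac12]$. It has order~3, and its non-monomial part is assembled
from Hadamard matrices of sizes 4 and 16. The computations in \cite{Seysen22,HS} rest
on this theorem, and we know of no proof other than the original one. In
Section~\ref{sec:xi} we give a simpler proof. The full statement consists of
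Theorem~\ref{thm:xi} and Corollaries~\ref{cor:Q} and~\ref{cor:4096}.

An element of $G_{x0}$ is given by a matrix of size 24 and a matrix of size 4096. The
first must preserve the Leech lattice $\Lambda$, and both must induce the same map on
$\Lambda/2\Lambda$. In \cite{Seysen} the first condition is checked on generators of a
sublattice of index~4. The second is checked on several families of vectors, with the
help of the hexacode and of a cocycle that is adapted to the vector in question. The
large matrix is derived from two involutions in a holomorph of $2_+^{1+24}$.

We evaluate the small matrix only on twelve lattice vectors, which are of just two
shapes. Their Gram determinant is odd, while the matrix has denominator~2. These two
facts control all other lattice vectors (Lemma~\ref{lem:lattice}). We define the large
matrix directly as a Fourier transform followed by a change of signs
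(Lemma~\ref{lem:Fourier}). The sublattice of index~4, the hexacode, the varying cocycle
and the calculations in the holomorph are then unnecessary.

The element $\xi$, its formulas, and the subspaces $\cG$ and $\cH$ used below are due to
Seysen, who also points out a connection with the Coxeter--Todd lattice. Up to sign
changes, the small matrix is Conway's sextet automorphism \cite[Ch.~10]{CS}. Fourier
transforms and quadratic sign changes are standard elements of the Clifford group,
see~\cite{NRS}. Studying an isometry through a sublattice and its orthogonal complement
is also classical; Griess~\cite{Griess99} obtains involutions of $\Lambda$ in this way.

Seysen \cite[Section~10]{Seysen} also verifies, along Conway's lines, the theorem of
Griess and Conway that $\tau$ preserves the Griess algebra. That theorem is not needed
for constructing $\xi$, but we shorten its proof as well, in Section~\ref{sec:Griess}.
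The eigenspaces of an axis are determined in \cite[Appendix~6]{Conway} and \cite{HS}
once the invariance is known. We reverse this order and use them to settle every case
that involves a certain subspace of dimension 852. One more case follows from the
uniqueness of an invariant form, an argument in the spirit of Tits~\cite{Tits}. Two
small calculations remain, and these are essentially those of \cite{Conway,Seysen}.
The approaches in \cite{FLM,GL} are quite different and need the theory of vertex
operator algebras.

The classical facts that we assume are stated in Sections~\ref{sec:Golay},
\ref{sec:G} and~\ref{subsec:short}. No result of \cite{Seysen} is used. Like that paper,
we refer to \cite{Griess,Conway} for the identification of
$\langle G_{x0},\tau\rangle$ with the monster.

\section{The Golay code $\cC$ and the Parker loop $\cP$}
\label{sec:Golay}

We regard subsets of a set $\Om$ of size 24 as vectors in $\F_2^{24}$. The Golay code
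$\cC\subset\F_2^{24}$ is self-dual, its weights are divisible by~4, and its minimum
weight is~8. Words of weight~8 are called octads. The cocode $\cC^*=\F_2^{24}/\cC$ is
dual to $\cC$ under $\pair{d,\delta}=|d\cap\delta| \bmod 2$. Points $i,j,k$ of $\Om$ are
also regarded as cocode elements, and $ij$ means $i+j$.

Put $P(d)=|d|/4$ and $C(d,e)=|d\cap e|/2$, both modulo~2. By
\cite[Ch.~29, Appendix~2]{CS} there is a \emph{cocycle} $\theta:\cC\to\cC^*$ with
\begin{equation}
\label{eq:cocycle}
\begin{gathered}
\pair{d,\theta(d)}=P(d),\qquad \pair{e,\theta(d)}+\pair{d,\theta(e)}=C(d,e),\\
\theta(d+e)=\theta(d)+\theta(e)+(d\cap e).
\end{gathered}
\end{equation}
The Parker loop $\cP$ is the set $\cC\times\F_2$ with the product
$(d,\mu)(e,\nu)=(d+e,\,\mu+\nu+\pair{e,\theta(d)})$. We put $-1=(0,1)$ and
$\Omega=(\Om,0)$, and we write $\bar d$ for the inverse of $d$. A function of code words
is applied to a loop element through its first component. Conversely, a code word $d$
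used as a loop element means $(d,0)$. The relations
\[
d^2=(-1)^{P(d)},\qquad de=(-1)^{C(d,e)}ed,\qquad (de)f=(-1)^{|d\cap e\cap f|}d(ef)
\]
hold and determine $\cP$ up to isomorphism. In particular, $\Omega$ is central and any
two elements generate a group.

\section{The group $G_{x0}$ and its representation $196884_x$}
\label{sec:G}

We recall Conway's definitions \cite{Conway}, with the sign conventions of
\cite{Seysen}. Matrices act on the right, and $r^g=g^{-1}rg$.

The Euclidean space $4096_x$ is spanned by unit vectors $v_f$, $f\in\cP$, which satisfy
$v_{-f}=-v_f$ and are otherwise orthogonal. The maps
\[
x_d: v_f\mapsto v_{\bar d f}\quad(d\in\cP),\qquad
x_\delta: v_f\mapsto(-1)^{\pair{f,\delta}}v_f\quad(\delta\in\cC^*)
\]
generate an extraspecial group $Q_x$ of structure $2_+^{1+24}$, in which
$[x_d,x_e]=(-1)^{C(d,e)}$ and $[x_d,x_\delta]=(-1)^{\pair{d,\delta}}$. The basis used in
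computations consists of the vectors $f^\pm=(v_f\pm v_{\Omega f})/\sqrt2$. We write
$f^{[\sigma]}$ for $f^+$ if $\sigma$ is even and for $f^-$ if $\sigma$ is odd.

The space $24_x$ has the points of $\Om$ as an orthonormal basis. It contains the Leech
lattice $\Lambda$ in its usual position \cite[Ch.~4.11]{CS}. This is an even lattice with
\begin{equation}
\label{eq:sandwich}
8\Z^{24}\subset\sqrt8\,\Lambda\subset\Z^{24}.
\end{equation}
By the \emph{entries} of a vector $\lambda$ we mean the co-ordinates of $\sqrt8\,\lambda$.

By \cite[Theorem~2]{Conway}, in the normalization of \cite[Lemma~1.8.3]{Ivanov}, there
is a homomorphism $r\mapsto\lambda_r$ from $Q_x$ onto $\Lambda/2\Lambda$, with kernel
$\{\pm1\}$, such that
\begin{equation}
\label{eq:comm}
[r,s]=(-1)^{(\lambda_r,\lambda_s)},\qquad r^2=(-1)^{(\lambda_r,\lambda_r)/2}.
\end{equation}
It sends $x_i$ to the vector $\lambda_i$ with entry $-3$ at $i$ and $1$ elsewhere. It
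sends $x_d$ to the vector $\lambda_d$ with entry $2$ on $d$ and $0$ elsewhere if
$P(d)=0$. If $P(d)=1$, these two entries are exchanged.

The group $G_{x0}$ consists of all $g\otimes g_{24}$, where $g$ is an orthogonal map of
$4096_x$ normalizing $Q_x$, the map $g_{24}$ is an automorphism of $\Lambda$, and
\begin{equation}
\label{eq:compatible}
\lambda_{r^g}\equiv\lambda_r\,g_{24}\pmod{2\Lambda}\qquad\text{for all } r\in Q_x.
\end{equation}
It contains $Q_x=Q_x\otimes1$, with quotient $\Co_1$. The elements with monomial $g_{24}$
form the subgroup $N_{x0}$. This subgroup is maximal, because the monomial group
$2^{12}{:}M_{24}$ is maximal in the automorphism group of $\Lambda$ \cite[Ch.~10]{CS}.

An element $r$ of $Q_x$ is \emph{short} if $\lambda_r$ has a representative of squared
length~4. The representative is then unique up to sign, and we also call it $\lambda_r$.
The group $G_{x0}$ acts orthogonally on
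\[
196884_x=300_x\oplus98280_x\oplus(4096_x\otimes24_x).
\]
Here $300_x$ is the space of symmetric matrices in $24_x\otimes24_x$, with the scalar
product $\tr(AA')$ and the action of $g_{24}\otimes g_{24}$. The space $98280_x$ is
spanned by unit vectors $X_r$, $r$ short, which satisfy $X_{-r}=-X_r$ and are otherwise
orthogonal. The action on it is $X_r\mapsto X_{r^g}$.

\section{The generator $\xi\in G_{x0}\setminus N_{x0}$}
\label{sec:xi}

\subsection{Six octads and a suitable cocycle}

Arrange $\Om$ in the MOG \cite[Ch.~11]{CS}, with rows $0,\dots,3$ and columns
$0,\dots,5$. We need only one property of this array: the sum $g_n$ of row~0 and
column~$n$ is an octad. Let $\gamma_n$ be the point in row~0 and column~$n$.

The matrix $(\pair{g_m,\gamma_n})$ has zeros on the diagonal and ones elsewhere, so it is
its own inverse over $\F_2$. Hence the $g_n$ and the $\gamma_n$ are bases of subspaces
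$\cG\subset\cC$ and $\cG^*\subset\cC^*$, and
\[
\cC=\cG\oplus\cH,\qquad \cC^*=\cG^*\oplus\cH^*,
\]
where $\cH$ is the annihilator of $\cG^*$ and $\cH^*$ that of $\cG$. These are the grey and
the coloured subspaces of \cite{Seysen}. For $d=\sum d_ng_n$ and $e\in\cG$ put
\[
\gamma(d)=\sum_n d_n\gamma_n,\qquad w_2(d)=\sum_{m<n}d_md_n,\qquad
\bi{d,e}=\pair{e,\gamma(d)}.
\]
Then $w_2$ is a quadratic form on $\cG$ whose associated bilinear form is the
non-singular form $\bi{\cdot,\cdot}$. Counting by the number of nonzero $d_n$ gives
\begin{equation}
\label{eq:Gauss}
\sum_{d\in\cG}(-1)^{w_2(d)}=1+6-15-20+15+6-1=-8.
\end{equation}

We assume $\theta(g_n)=0$ for all $n$, as is the case in \cite{Seysen}. Such a cocycle
exists. Indeed, we have $|g_m\cap g_n|=4$ for $m\ne n$, so the matrix
$(\pair{g_n,\theta(g_m)})$ is alternating for any cocycle. Thus some alternating bilinear
form $\beta$ on $\cC$ has $\beta(g_m,\cdot)=\theta(g_m)$ for all $m$, and adding $\beta$ to
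$\theta$ preserves (\ref{eq:cocycle}).

Now (\ref{eq:cocycle}) gives $\theta(d)=\sum_{m<n}d_md_n\,(g_m\cap g_n)$ on $\cG$. These
fifteen intersections lie in row~0 and cover each of its points ten times. Since
$\Om=\sum g_n$, we obtain
\begin{equation}
\label{eq:theta}
\theta(\cG)\subset\cG^*,\qquad\theta(\Om)=0.
\end{equation}

\subsection{The operation on $24_x$}

Let $\xi_{24}$ be the orthogonal map of $24_x$ that multiplies each column of the MOG,
written as a row vector, by
\begin{equation}
\label{eq:xi4}
\frac12\begin{pmatrix}-1&-1&-1&-1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}.
\end{equation}

\begin{Lemma}
\label{lem:lattice}
The map $\xi_{24}$ is an automorphism of $\Lambda$ of order~$3$, and
\begin{equation}
\label{eq:twelve}
\lambda_{g_n}\xi_{24}=-\lambda_{\gamma_n},\qquad
\lambda_{\gamma_n}\xi_{24}=\lambda_{g_n}-\lambda_{\gamma_n}.
\end{equation}
If $\lambda\in\Lambda$ has even scalar product with all $\lambda_{g_n}$ and
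$\lambda_{\gamma_n}$, then $\lambda\xi_{24}\equiv\lambda\pmod{2\Lambda}$.
\end{Lemma}

\begin{proof}
Let $E$ be the 12-dimensional space of vectors in which every column has the form
$(s,t,t,t)$. The map $\xi_{24}$ fixes $E^\perp$ pointwise. On $E$ it acts in each column by
\[
(s,t)\mapsto\tfrac12(3t-s,\,-s-t),
\]
which has order~3. The entries of $\lambda_{g_n}$ are given by $(s,t)=(0,2)$ in column~$n$
and by $(2,0)$ elsewhere. Those of $\lambda_{\gamma_n}$ are given by $(-3,1)$ and $(1,1)$.
This proves (\ref{eq:twelve}). So the lattice $K\subset\Lambda\cap E$ spanned by these
twelve vectors is invariant under $\xi_{24}$.

By (\ref{eq:comm}), their Gram matrix modulo~2 has two zero blocks on the diagonal and two
invertible blocks $(\pair{g_m,\gamma_n})$ off the diagonal. Hence its determinant $N$ is
odd. In particular, $K$ spans $E$.

Let $\lambda\in\Lambda$ and let $\lambda'$ be its orthogonal projection to $E$. The scalar
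products of $\lambda'$ with the twelve vectors are integers, so $N\lambda'\in K$ by
Cramer's rule. Therefore
\[
\mu=\lambda\xi_{24}-\lambda=\lambda'\xi_{24}-\lambda'
\]
satisfies $N\mu\in K$. We also have $16\mu\in\Lambda$, by (\ref{eq:sandwich}) and
(\ref{eq:xi4}). Since $N$ is odd, $\mu\in\Lambda$. Thus $\xi_{24}$ preserves $\Lambda$. If
the twelve scalar products are even, then $N\lambda'\in2K$, and so
$\mu\equiv N\mu\equiv0\pmod{2\Lambda}$.
\end{proof}

\subsection{The operation on $4096_x$}

\begin{Lemma}
\label{lem:Fourier}
Let $q$ be a quadratic form on $U=\F_2^6$ with non-singular associated form $\beta$, and
let $\sum_u(-1)^{q(u)}=8\varepsilon$, $\varepsilon=\pm1$. On a space with orthonormal basis
$v_u$, $u\in U$, define
\[
S_a:v_u\mapsto v_{u+a},\qquad M_a:v_u\mapsto(-1)^{\beta(a,u)}v_u,\qquad
\Phi:v_u\mapsto\frac{\varepsilon}{8}\sum_{w\in U}(-1)^{\beta(u,w)+q(w)}v_w .
\]
Then $\Phi$ is orthogonal, $\Phi^3=1$, $S_a^\Phi=M_a$ and $M_a^\Phi=(-1)^{q(a)}S_aM_a$.
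\end{Lemma}

\begin{proof}
The rows of $\Phi$ are orthonormal because $\beta$ is non-singular. The relation
$S_a\Phi=\Phi M_a$ is immediate, and substituting $w+a$ for $w$ gives
$\Phi S_aM_a=(-1)^{q(a)}M_a\Phi$. The same substitution gives
$\sum_w(-1)^{\beta(a,w)+q(w)}=8\varepsilon(-1)^{q(a)}$. Hence
\[
(\Phi^2)_{u,z}=\frac1{64}\sum_w(-1)^{\beta(u+z,w)+q(w)+q(z)}
=\frac{\varepsilon}{8}(-1)^{q(u+z)+q(z)}=\Phi_{z,u},
\]
so that $\Phi^2=\Phi^{-1}$.
\end{proof}

We define $\xi$ on $4096_x$ by
\begin{equation}
\label{eq:xi}
v_{d+h}\,\xi=-\frac18\sum_{e\in\cG}(-1)^{\bi{d,e}+w_2(e)}\,v_{e+h},
\qquad d\in\cG,\ h\in\cH.
\end{equation}
Identify $v_{d+h}$ with $v_d\otimes v_h$. By (\ref{eq:Gauss}) we then have
$\xi=\Phi\otimes1$, for $U=\cG$ and $q=w_2$.

For $d\in\cC$ put $\tilde x_d=x_dx_{\theta(d)}$. For $f\in\cC$ we have
$\bar df=(d+f,\pair{d+f,\theta(d)})$, so $\tilde x_d$ is the translation
$v_f\mapsto v_{d+f}$. Thus $\tilde x_d=S_d\otimes1$ and $x_{\gamma(d)}=M_d\otimes1$ for
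$d\in\cG$. The elements $\tilde x_h$ and $x_\eta$, for $h\in\cH$ and $\eta\in\cH^*$, act on
the second factor only. So Lemma~\ref{lem:Fourier} yields
\begin{equation}
\label{eq:conj}
\tilde x_d^{\,\xi}=x_{\gamma(d)},\qquad
x_{\gamma(d)}^{\,\xi}=(-1)^{w_2(d)}\tilde x_dx_{\gamma(d)},\qquad
\tilde x_h^{\,\xi}=\tilde x_h,\qquad x_\eta^{\,\xi}=x_\eta .
\end{equation}

\begin{Theorem}[Seysen]
\label{thm:xi}
The element $\xi\otimes\xi_{24}$ has order~$3$ and lies in $G_{x0}\setminus N_{x0}$. It
generates $G_{x0}$ together with $N_{x0}$, and hence $\M$ together with $N_0$.
\end{Theorem}

\begin{proof}
Both factors are orthogonal of order~3. The second preserves $\Lambda$, and the first
normalizes $Q_x$ by (\ref{eq:conj}). It suffices to check (\ref{eq:compatible}) on
generators of $Q_x$. For $\tilde x_{g_n}=x_{g_n}$ and $x_{\gamma_n}$, compare
(\ref{eq:conj}) with (\ref{eq:twelve}). The remaining generators $\tilde x_h$ and $x_\eta$
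are fixed by $\xi$ and commute with all $x_{g_n}$ and $x_{\gamma_n}$. By (\ref{eq:comm}) and
Lemma~\ref{lem:lattice}, their images in $\Lambda/2\Lambda$ are fixed by $\xi_{24}$. Finally,
$\xi_{24}$ is not monomial, and $N_{x0}$ is maximal in $G_{x0}$.
\end{proof}

\subsection{Formulas for the implementation}

The monomial operation of $\xi$ on $98280_x$ is given by the following corollary. For
$h\in\cH$ let $\gamma(h)$ be the sum of those $\gamma_n$ for which $h$ meets column~$n$.

\begin{Corollary}
\label{cor:Q}
Every element of $Q_x$ is of the form $\pm r$ with
$r=\tilde x_d\tilde x_hx_{\gamma(e)}x_\eta$, where $d,e\in\cG$, $h\in\cH$, $\eta\in\cH^*$.
We have
\[
r^\xi=(-1)^{w_2(e)+\bi{d,e}}\,\tilde x_e\tilde x_hx_{\gamma(d+e)}x_\eta,\qquad
r^{\xi^2}=(-1)^{w_2(d)+\bi{d,e}}\,\tilde x_{d+e}\tilde x_hx_{\gamma(d)}x_\eta .
\]
Moreover, $\xi$ commutes with $x_hx_{\gamma(h)}$.
\end{Corollary}

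\begin{proof}
The first formula follows from (\ref{eq:conj}) and
$[x_{\gamma(d)},\tilde x_e]=(-1)^{\bi{d,e}}$. Applying it twice gives the second.

A word $h\in\cH$ misses row~0, so $h\cap g_n$ is the part of $h$ in column~$n$. It has even
size, hence size 0 or~2. So $h$ meets $|h|/2$ columns, which is an even number. Thus
$C(g_n,h)$ and $\pair{g_n,\gamma(h)}$ are both equal to 1 exactly when $h$ meets column~$n$.
It follows that $x_hx_{\gamma(h)}$ commutes with all $x_{g_n}$ and $x_{\gamma_n}$, so it is of
the above form with $d=e=0$.
\end{proof}

Let $\cG^0$ be the 4-dimensional space of the sums of an even number of $g_1,\dots,g_5$.

\begin{Corollary}
\label{cor:4096}
The vectors $(g_0^\kappa dh)^{[\sigma]}$ with $\kappa,\sigma\in\F_2$, $d\in\cG^0$, $h\in\cH$
form an orthonormal basis of $4096_x$, and
\begin{align*}
(g_0^\kappa dh)^{[\sigma]}\,\xi&=\frac14\sum_{e\in\cG^0}
 (-1)^{\bi{d,e}+w_2(e)+1}\,(g_0^\sigma eh)^{[\kappa+\sigma+1]},\\
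(g_0^\kappa dh)^{[\sigma]}\,\xi^2&=\frac14\sum_{e\in\cG^0}
 (-1)^{\bi{d,e}+w_2(d)+1}\,(g_0^{\kappa+\sigma+1}eh)^{[\kappa]}.
\end{align*}
\end{Corollary}

\begin{proof}
The space $\cG$ is the orthogonal sum of $\cG^0$ and the plane spanned by $g_0$ and $\Om$. On
that plane we have $\bi{g_0,\Om}=1$ and $w_2(ag_0+b\Om)=(a+1)b$. By (\ref{eq:theta}) and
$\theta(g_0)=0$, the loop products introduce no signs:
\[
\sqrt2\,(g_0^\kappa dh)^{[\sigma]}=v_{\kappa g_0+d+h}+(-1)^\sigma v_{\kappa g_0+\Om+d+h}.
\]
So we have an orthonormal basis. By (\ref{eq:xi}), the image of the last vector under $\xi$ is
\[
-\frac18\sum_{e\in\cG^0}\sum_{a,b\in\F_2}(-1)^{\bi{d,e}+w_2(e)+(\kappa+a+1)b}
\bigl(1+(-1)^{\sigma+a}\bigr)\,v_{ag_0+b\Om+e+h}.
\]
Only $a=\sigma$ contributes, which gives the first formula. The second is its transpose.
\end{proof}

Put $H=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Up to signed permutations
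of rows and columns, the matrix (\ref{eq:xi4}) is $\frac12H^{\otimes2}$, and the blocks in
Corollary~\ref{cor:4096} are $\frac14H^{\otimes4}$. So all coefficients of the new generator lie
in $\Z[\frac12]$. Apart from monomial operations, it acts on $4096_x\otimes24_x$ in $4+2$ steps
made of blocks $H$ or $\frac12H$. On a matrix in $300_x$ it takes two such steps for the rows
and two for the columns.

\medskip\noindent{\bf Remark.}
In \cite{Seysen} the map $\xi$ is defined as the product of
$\frac18\sum_{e\in\cG}(-1)^{w_2(e)}x_{\gamma(e)}$ and
$\frac18\sum_{e\in\cG}(-1)^{w_2(e)}\tilde x_e$. The first factor multiplies $v_{d+h}$ by
$-(-1)^{w_2(d)}$, and the second maps it to $\frac18\sum_e(-1)^{w_2(d+e)}v_{e+h}$. So that
product is the map (\ref{eq:xi}).

\section{The Griess algebra}
\label{sec:Griess}

From Section~\ref{sec:xi} we need only Lemma~\ref{lem:Fourier} here.

\subsection{The short elements of $Q_x$}
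\label{subsec:short}

We recall the list of short elements from \cite{Conway}; it corresponds to the list of minimal
vectors in \cite[Ch.~4.11]{CS}. Up to sign they are as follows, with $i\ne j$ and $d\in\cP$.
\[
\begin{array}{l|l}
r&\text{entries of }\pm\lambda_r\\ \hline
x_{ij},\quad x_\Omega x_{ij}&(4,-4)\text{ and }(4,4)\text{ at }i,j,\text{ respectively}\\
t_{d,\delta}=x_\Omega^{|\delta|/2}x_dx_\delta\quad(|d|=8,\ \delta\subset d\text{ even})
 &-2\text{ on }\delta,\ 2\text{ on }d\setminus\delta\\
s_{d,i}=x_\Omega^{P(d)+\pair{d,i}}x_dx_i&\text{those of }\lambda_i,\text{ negated on }d
\end{array}
\]
Short elements are involutions. The product of two short elements $r,s$ is short if and only if
$(\lambda_r,\lambda_s)=\pm2$. From the definitions we get
\begin{equation}
\label{eq:st}
f^-s_{d,i}=(-1)^{\pair{f,i}}(df)^+,\qquad
f^\pm t_{d,\delta}=(\pm1)^{|\delta|/2}(-1)^{\pair{f,\delta}}(df)^\pm .
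\end{equation}

\subsection{The algebra and the triality element}

We write $X_{ij}$, $X^+_{ij}$, $T_{d,\delta}$ and $X_{d,i}$ for the vectors $X_r$ belonging to
the four kinds of short elements, in the order listed. Put
\begin{gather*}
D_i=i\otimes i,\qquad A_{ij}=i\otimes j+j\otimes i,\qquad
B_{ij}=X_{ij}-X^+_{ij},\qquad C_{ij}=X_{ij}+X^+_{ij},\\
Y_{d,i}=(-1)^{\pair{d,i}}\,d^-\otimes i,\qquad Z_{d,i}=\bar d^{\,+}\otimes i .
\end{gather*}
Let $V_0$ be the span of the vectors in the first line. We call $d$ the \emph{label} of
$T_{d,\delta}$, $X_{d,i}$, $Y_{d,i}$ and $Z_{d,i}$. These vectors change sign with $d$, and the
last three are unchanged when $d$ is replaced by $\Omega d$. For an octad $d$ let $U_d$ be the
space of even subsets of $d$ modulo $\{0,d\}$, and let $V_d$ be the span of the 64 vectors
$T_{d,\delta}$, $\delta\in U_d$.

The triality element $\tau$ fixes each $D_i$ and is otherwise given by
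\begin{gather*}
A_{ij}\mapsto B_{ij}\mapsto C_{ij}\mapsto A_{ij},\qquad
X_{d,i}\mapsto Y_{d,i}\mapsto Z_{d,i}\mapsto X_{d,i},\\
T_{d,\delta}\mapsto\frac18\sum_{\epsilon\in U_d}
(-1)^{|\delta\cap\epsilon|+|\epsilon|/2}\,T_{d,\epsilon}.
\end{gather*}
On $V_d$ this is the map $\Phi$ of Lemma~\ref{lem:Fourier} for $q(\delta)=|\delta|/2$, since
$\sum(-1)^{q(\delta)}=1-28+35=8$. Hence $\tau$ is orthogonal of order~3.

The Griess algebra is defined by $(u*v,w)=(u,v,w)$, for the following symmetric trilinear form.
Let $A,A',A''\in300_x$, $p,p'\in4096_x$ and $\mu,\mu'\in24_x$. Then
\begin{align*}
(A,A',A'')&=4\tr(AA'A''),\\
(X_r,X_r,A)&=\lambda_rA\lambda_r^\top,\\
(X_r,X_s,X_t)&=\pm1\quad\text{if }rst=\pm1,\\
(p\otimes\mu,\,p'\otimes\mu',\,A)&=(p,p')\bigl[\tfrac18(\mu,\mu')\tr A+\mu A\mu'^\top\bigr],\\
(p\otimes\mu,\,p'\otimes\mu',\,X_r)&=\tfrac18(pr,p')
 \bigl[(\mu,\mu')-2(\mu,\lambda_r)(\mu',\lambda_r)\bigr].
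\end{align*}
The form vanishes on $(X_r,X_s,A)$ for $s\ne\pm r$, on $(X_r,X_s,X_t)$ for $rst\ne\pm1$, and on
all other combinations of the three summands of $196884_x$.

\begin{Theorem}[Griess, Conway]
\label{thm:Griess}
The Griess algebra is invariant under $\M=\langle G_{x0},\tau\rangle$.
\end{Theorem}

Invariance under $G_{x0}$ is immediate from (\ref{eq:compatible}). In the rest of this section
we show that the symmetric trilinear form
\[
\Delta(u,v,w)=(u\tau,v\tau,w\tau)-(u,v,w)
\]
is zero.

\subsection{A group preserving $\Delta$}

For $e\in\cP$ put $y_e=x_e^\tau$ and $z_e=y_e^\tau$. The next lemma is part of Conway's
construction of $N_0$. We include a direct proof, so that all signs can be checked here.

\begin{Lemma}
\label{lem:R}
The maps $x_e,y_e,z_e$ lie in $G_{x0}$. They fix each $D_i$ and act on the other vectors as
follows, where $\chi_\delta=(-1)^{\pair{e,\delta}}$ and $\delta'=\delta+(d\cap e)$.
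\[
\begin{array}{c|ccc}
&x_e&y_e&z_e\\ \hline
A_{ij}&A_{ij}&\chi_{ij}A_{ij}&\chi_{ij}A_{ij}\\
B_{ij}&\chi_{ij}B_{ij}&B_{ij}&\chi_{ij}B_{ij}\\
C_{ij}&\chi_{ij}C_{ij}&\chi_{ij}C_{ij}&C_{ij}\\
X_{d,i}&\chi_iX_{\bar ede,i}&X_{de,i}&\chi_iX_{\bar ed,i}\\
Y_{d,i}&\chi_iY_{\bar ed,i}&\chi_iY_{\bar ede,i}&Y_{de,i}\\
Z_{d,i}&Z_{de,i}&\chi_iZ_{\bar ed,i}&\chi_iZ_{\bar ede,i}\\
T_{d,\delta}&(-1)^{C(d,e)}\chi_\delta T_{d,\delta}&\chi_\delta T_{d,\delta'}
 &(-1)^{C(d,e)}T_{d,\delta'}
\end{array}
\]
\end{Lemma}

\begin{proof}
The column for $x_e$ follows from the definitions. Conjugation with $\tau$ gives the other two.
For the last row we use Lemma~\ref{lem:Fourier}: with $a=d\cap e$, the map $x_e$ acts on $V_d$
as $(-1)^{q(a)}M_a$, so $y_e$ acts as $S_aM_a$ and $z_e$ as $(-1)^{q(a)}S_a$. The table shows
$x_ey_ez_e=1$. So it suffices to prove $y_e\in G_{x0}$.

Define $f^-g=(-1)^{C(e,f)}f^-$ and $f^+g=(fe)^+$, and let $g_{24}$ be the automorphism
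$i\mapsto\chi_i\,i$ of $\Lambda$. We have $(df)e=(-1)^{C(e,f)}(de)f$. So by (\ref{eq:st}) the
involutions $s_{d,i}^{\,g}$ and $s_{de,i}$ agree on all $f^-$, and hence also on their images
$f^+$. The $s_{d,i}$ generate $Q_x$, so $g$ normalizes $Q_x$ and (\ref{eq:compatible}) holds.
Thus $g\otimes g_{24}\in G_{x0}$. This element acts like $y_e$ on $D_i$, $A_{ij}$, $X_{d,i}$,
$Y_{d,i}$ and $Z_{d,i}$.

Each of the other short elements in our list has the form $r=x_\Omega^nx_dx_\delta$, with $d=1$
or $|d|=8$, and maps $f^+$ to $(-1)^{\pair{f,\delta}}(df)^+$. Hence $1^+r=d^+$ and
$1^+r^g=\chi_\delta\,d^+$. So $r^g$ is $\chi_\delta$ times the listed element with the same $d$
and with lattice vector $\pm\lambda_rg_{24}$. This agrees with $y_e$ on $B_{ij}$, $C_{ij}$ and
$T_{d,\delta}$.
\end{proof}

For even $\delta$ the element $x_\delta$ fixes $V_0$ pointwise and multiplies a vector with label
$d$ by $(-1)^{\pair{d,\delta}}$, so it commutes with $\tau$. Let $R$ be generated by these
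$x_\delta$ and all $x_e,y_e,z_e$. Then $R$ is a subgroup of $G_{x0}$ normalized by $\tau$.
Therefore $R$ preserves $\Delta$.

\subsection{Cases involving the subspace $V_0$}

\begin{Lemma}
\label{lem:axis}
We have $\Delta(u,v,w)=0$ whenever $u\in V_0$.
\end{Lemma}

\begin{proof}
Let $r=x_{ij}$ and $\lambda=\lambda_r=\sqrt2\,(i-j)$. The \emph{axis}
\[
a=\tfrac12\lambda\otimes\lambda-2X_r=D_i+D_j-A_{ij}-B_{ij}-C_{ij}
\]
is fixed by $\tau$. Let $\nu\perp\lambda$, let $s\ne\pm r$ be short, and let $\mu\in24_x$. The
definition of the algebra gives
\begin{gather*}
a*a=16a,\qquad a*(\lambda\otimes\lambda+4X_r)=0,\qquad a*(\nu\otimes\nu)=0,\\
a*(\lambda\otimes\nu+\nu\otimes\lambda)=4(\lambda\otimes\nu+\nu\otimes\lambda),\\
a*X_s=\begin{cases}0&\text{if }(\lambda,\lambda_s)=0,\\
 \frac12X_s&\text{if }(\lambda,\lambda_s)=\pm1,\\
 2(X_s-X_{sr})&\text{if }(\lambda,\lambda_s)=\pm2,\end{cases}
\qquad
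a*(p\otimes\mu)=\begin{cases}\frac12\,p\otimes\mu&\text{if }pr=-p,\\
 (\mu,\lambda)\,p\otimes\lambda&\text{if }pr=p.\end{cases}
\end{gather*}
So multiplication by $a$ is a self-adjoint map with eigenvalues $16$, $\frac12$, $4$ and $0$. The
first two eigenspaces are $\R a$ and the space negated by $r$, and $\tau$ preserves both. We have
$(\lambda,\lambda_s)=\pm2$ exactly when the entries of $\lambda_s$ at $i$ and $j$ differ by~4.
Hence the eigenspace for 4 is spanned by $D_i-D_j$ and the vectors
\[
\begin{array}{ll}
A_{ik}-A_{jk},\quad B_{ik}-B_{jk},\quad C_{ik}-C_{jk}&(k\ne i,j),\\
X_{d,i}-X_{d,j},\quad Y_{d,i}-Y_{d,j},\quad Z_{d,i}-Z_{d,j}\quad&(\pair{d,ij}=0),\\
T_{d,\delta}-T_{d,\delta+ij}&(i,j\in d,\ |\delta\cap ij|=1).
\end{array}
\]
The vectors in each of the first two lines are permuted by $\tau$. For fixed $d$, those in the
last line span the subspace of $V_d$ on which $S_{ij}=M_{ij}=-1$. By Lemma~\ref{lem:Fourier},
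$\tau$ maps this to the subspace on which $M_{ij}=-S_{ij}M_{ij}=-1$, which is the same one. So
$\tau$ preserves three of the eigenspaces, and by orthogonality also the fourth.

Thus $\tau$ commutes with multiplication by $a$, and $\Delta(a,\cdot,\cdot)=0$. The same then
holds for all images of $a$ under $R$. If $\pair{e,ij}=1$, the vectors $a$, $ax_e$, $ay_e$, $az_e$
have the same span as $D_i+D_j$, $A_{ij}$, $B_{ij}$, $C_{ij}$. As $i$ and $j$ vary, these span $V_0$.
\end{proof}

\subsection{The remaining cases}

It remains to evaluate $\Delta$ on triples of vectors of the kinds $T,X,Y,Z$. By invariance under
$x_{-1}$ and $y_{-1}$, only the combinations $TTT$, $XYZ$, $XXT$, $YYT$ and $ZZT$ can give a nonzero
value. By invariance under the even $x_\delta$, we may assume that the sum of the three labels in
$\cC$ is $0$ or $\Om$.

\subsubsection{Case $TTT$}

Let $d,e,f$ be the labels. The element $\tau$ acts on the real space of $R$-invariant trilinear forms
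on $V_d\times V_e\times V_f$. We show that this space has dimension at most~1. Since $\tau^3=1$, the
action is then trivial, and $\Delta$ vanishes on $V_d\times V_e\times V_f$.

A form invariant under all $x_h$ can be nonzero at $(T_{d,\delta},T_{e,\epsilon},T_{f,\varphi})$ only if
\[
\pair{h,\delta+\epsilon+\varphi}=C(d,h)+C(e,h)+C(f,h)\qquad\text{for all }h\in\cC.
\]
Up to sign, $y_h$ adds $(d\cap h,e\cap h,f\cap h)$ to $(\delta,\epsilon,\varphi)$. It suffices to show
that these translations are transitive on the solutions. So let $(\delta,\epsilon,\varphi)$ now be the
difference of two solutions. Then $\delta+\epsilon+\varphi\in\cC$.

If $d+e+f=\Om$, the three octads are disjoint, and we take $h=\delta+\epsilon+\varphi$.

If $d+e+f=0$, their union $L$ has 12 points, each lying in exactly two of them. The only code words in
$L$ are $0,d,e,f$, because a 3-dimensional code of length 12 has total weight at most $48<7\cdot8$.
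After complementing one of $\delta,\epsilon,\varphi$ in its octad if necessary, we therefore have
$\delta+\epsilon+\varphi=0$. Then $\delta\cup\epsilon\cup\varphi$ meets $d,e,f$ in the even sets
$\delta,\epsilon,\varphi$, so it is orthogonal to every code word in $L$. Since $\cC$ is self-dual, it
equals $h\cap L$ for some $h\in\cC$, as required.

\subsubsection{Case $XYZ$}

By applying a suitable $y_h$ and then a suitable $x_h$, we may assume that the labels of $X$ and $Y$
are~1. Up to sign, the third label may then be taken to be 1 as well. Let $\one_{\dots}$ denote the
indicator of a condition. We have $1^-x_i=1^+$, and hence
\begin{align*}
8\,(X_{1,i},Y_{1,j},Z_{1,k})&=\one_{j=k}-\tfrac14(1-4\cdot\one_{i=j})(1-4\cdot\one_{i=k})\\
&=\one_{i=j}+\one_{j=k}+\one_{i=k}-4\cdot\one_{i=j=k}-\tfrac14 .
\end{align*}
This is symmetric in $i,j,k$, and applying $\tau$ only permutes these indices cyclically.

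\subsubsection{Cases $XXT$, $YYT$, $ZZT$}

Let $W$ stand for one of the letters $X,Y,Z$. Using $R$, we may assume that the first two vectors are
$W_{d,i}$ and $W_{1,j}$ and that the third lies in $V_d$, for an octad $d$. Let $\pi_W$ be the
orthogonal projection of $W_{d,i}*W_{1,j}$ to $V_d$. All three cases follow once we show
$\pi_Y=\pi_X\tau$ and $\pi_Z=\pi_X\tau^{-1}$.

Put $m=\pair{d,i}$. Call $(i,j)$ \emph{good} if either $i=j\notin d$, or $i\ne j$ and $i,j\in d$. In both
cases $m=|ij|/2$. The lattice vectors of $s_{d,i}$ and $s_{1,j}$ have scalar product $\pm2$ exactly for
good pairs, and then $s_{d,i}s_{1,j}=x_\Omega^mx_dx_{ij}=t_{d,ij}$. So $\pi_X=T_{d,ij}$ for good pairs,
and $\pi_X=0$ otherwise.

Let $r=t_{d,\epsilon}$. By (\ref{eq:st}) we have $(d^\pm r,1^\pm)=(\pm1)^{|\epsilon|/2}$. Furthermore,
\[
(i,j)-2(i,\lambda_r)(j,\lambda_r)=\one_{i=j}-(-1)^{|ij\cap\epsilon|}\,\one_{i,j\in d}.
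\]
This equals $(-1)^{m+|ij\cap\epsilon|}$ for good pairs and $0$ otherwise. So $\pi_Y=\pi_Z=0$ unless the
pair is good, and in that case
\[
\pi_Y=\frac18\sum_{\epsilon\in U_d}(-1)^{|ij\cap\epsilon|+|\epsilon|/2}\,T_{d,\epsilon},\qquad
\pi_Z=\frac18\sum_{\epsilon\in U_d}(-1)^{|ij\cap\epsilon|+|ij|/2}\,T_{d,\epsilon}.
\]
These are the images of $T_{d,ij}$ under $\tau$ and under its transpose $\tau^{-1}$. This completes the
proof of Theorem~\ref{thm:Griess}.\hfill$\Box$

\section*{Notation}

\begin{tabular}{lll}
Symbol&Description&Section\\[0.5ex]
$\cC,\ \cC^*,\ \cP,\ \theta$&Golay code, cocode, Parker loop, cocycle&\ref{sec:Golay}\\
$P(d),\ C(d,e)$&$|d|/4$ and $|d\cap e|/2$ modulo 2&\ref{sec:Golay}\\
$v_f,\ f^\pm,\ f^{[\sigma]}$&Unit vectors of $4096_x$&\ref{sec:G}\\
$Q_x,\ \lambda_r$&The extraspecial group and its map to $\Lambda/2\Lambda$&\ref{sec:G}\\
$g_n,\ \gamma_n$&Bases of $\cG$ and $\cG^*$&\ref{sec:xi}\\
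$\cH,\ \cH^*$&Annihilators of $\cG^*$ and $\cG$&\ref{sec:xi}\\
$w_2,\ \bi{\cdot,\cdot}$&A quadratic form on $\cG$ and its bilinear form&\ref{sec:xi}\\
$S_a,\ M_a,\ \Phi$&Translation, sign change, Fourier matrix of order 3&\ref{sec:xi}\\
$V_0,\ V_d$&Subspaces of $196884_x$ of dimensions 852 and 64&\ref{sec:Griess}\\
$R$&A subgroup of $G_{x0}$ normalized by $\tau$&\ref{sec:Griess}
\end{tabular}

\end{document}
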